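\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Catenoid Cousins of Arbitrary Genus in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Schoen, the catenoid is the only complete connected minimal
surface in Euclidean 3-space with finite total curvature and two embedded
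ends. We show that the corresponding statement for CMC-1 (constant mean
curvature 1) surfaces in hyperbolic 3-space fails in every positive genus.
The only counterexamples previously known to us have genus one, and their
existence proof relies on a computer.

We can also prescribe the ends. For every genus $\gamma\ge1$ and every
non-integer $\mu>1$, there is a complete CMC-1 surface of genus $\gamma$ whose
two ends are embedded and have the same growth as those of the catenoid cousin
of exponent $\mu$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

CMC-1 surfaces in the hyperbolic 3-space $H^3$ of curvature $-1$ have a
holomorphic representation \cite{Bryant}, and much of their global theory
parallels that of minimal surfaces in $\R^3$. The counterparts of the catenoid
are the \emph{catenoid cousins}. These surfaces of revolution depend on an
exponent $\mu>0$, $\mu\ne1$. Their two ends are always embedded, and the whole
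surface is embedded exactly when $\mu<1$.

Schoen \cite{Schoen} proved that a complete connected immersed minimal surface
of finite total curvature with two embedded ends is a catenoid. In $H^3$, a
properly embedded CMC-1 surface of finite topology with two ends is a catenoid
cousin (\cite{LR}, \cite{CHR}). If only the ends are assumed to be embedded,
the situation is different: Rossman and Sato \cite{RS} found examples of genus
one, by a computer calculation with rigorous error bounds. This leaves the
question of which genera occur, and we know of no example of genus greater than
one in the literature. The gluing constructions of \cite{PP} and \cite{Traizet}
give surfaces of high genus, but there the number of ends grows with the genus.

In this paper we show that all genera occur. More precisely, let $\gamma\ge1$,
and let $\mu>1$ be any real number not congruent to $0$ or $1$ modulo
$\gamma+1$. We prove that there is a complete CMC-1 surface of genus $\gamma$
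and total absolute curvature $4\pi(\gamma+\mu)$ with exactly two ends, both
embedded and of exponent $\mu$ (Theorem~\ref{thm:main}). No numerical
calculation is used, even for $\gamma=1$.

Our method comes from Rossman, Umehara and Yamada \cite{RUY}. They prescribe the
hyperbolic Gauss map $G$ and the Hopf differential $Q$ so that both are
symmetric, and solve the dual form of Bryant's equation. The reflections then
reduce the unitarity of the monodromy to a few real equations on a fundamental
piece, which are solved by a continuity argument. In their main theorem the
required change of sign is supplied by a minimal surface with non-degenerate
period problem. They also point out that the scheme can work without such a
surface \cite[Section~7]{RUY}. In our case Schoen's theorem says that there is
none, so the change of sign must be found in another way.

The construction runs as follows. We put $N=\gamma+1$ and consider the curves
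\[
   G^N=z\left(\frac{az-1}{a-z}\right)^{\pm(N-1)},\qquad a=e^T>1,
\]
with ends at $z=0$ and $z=\infty$. (For $\gamma=1$ these are, after a change of
coordinates, data of the kind used in \cite{RS}.) For fixed $\mu$, the period
problem reduces to an inequality $p(T)>0$ and one equation $\Phi(T)=0$
(Section~\ref{sec:period}). The inequality holds on an interval $(0,T_*)$, and
the limit of $\Phi$ as $T\to0$ is elementary. The number $T_*$ is not explicit.
However, at $T=T_*$ a solution with a known exponent at $z=a$ becomes symmetric
under $z\mapsto1/z$. Continuing this solution around the boundary of the
fundamental piece determines the sign of $\Phi$ near $T_*$
(Lemma~\ref{lem:sign}). For each admissible $\mu$, one of the two curves gives
opposite signs at the two ends of the interval.

\section{Preliminaries}\label{sec:pre}

We write $H^3=\{bb^*\,;\,b\in SL(2,\C)\}$. A point $f=(f_{ij})\in H^3$ has the
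coordinates
\begin{equation}\label{eq:half}
   X_1+iX_2=f_{12}/f_{22},\qquad X_3=1/f_{22}
\end{equation}
in the upper half-space model. We use Bryant's representation in the following
form (see \cite{Bryant}, \cite{UY1} and \cite[Sections 2 and 3]{RUY}).

\begin{fact}\label{fact:rep}
Let $G$ be a non-constant meromorphic function and $Q$ a holomorphic
$2$-differential on a Riemann surface $M$. Suppose that
\begin{equation}\label{eq:alpha}
   \alpha=\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}\frac{Q}{dG}
\end{equation}
is holomorphic and nowhere zero, and let $F\colon\widetilde M\to SL(2,\C)$ be a
solution of $dF=\alpha F$ on the universal cover. Then $f=FF^*$ is a conformal
CMC-1 immersion with hyperbolic Gauss map $G$ and Hopf differential $Q$. It is
single-valued on $M$ if every deck transformation multiplies $F$ on the right by
an element of $SU(2)$. The induced metric $ds^2$, its curvature $K$, and the
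secondary Gauss map $g=-dF_{12}/dF_{11}$ satisfy
\begin{equation}\label{eq:sigma}
   d\sigma^2:=(-K)\,ds^2=\frac{4|dg|^2}{(1+|g|^2)^2},\qquad
   ds^2\cdot d\sigma^2=4|Q|^2 .
\end{equation}
\end{fact}

The total absolute curvature $TA$ of $f$ is the area of $d\sigma^2$.

\begin{definition}\label{def:end}
An end is \emph{embedded of exponent $\mu$} if, after an isometry of $H^3$, it
is a graph over a punctured neighborhood of the origin of the form
\[
   X_3=(C+o(1))\,|X_1+iX_2|^{1+\mu}\qquad(C>0).
\]
\end{definition}

Both ends of the catenoid cousin of exponent $\mu$ are of this type, and its
total absolute curvature is $4\pi\mu$.

Throughout the paper we fix an integer $N\ge2$, a sign $\varepsilon=\pm1$, and a
real number $\mu>1$ with $\mu\notin N\Z$. We set
\[
   \kappa=\frac{N-1}{N}\in(0,1),\qquad c=\frac{\mu^2-1}{4N}>0,\qquad
   J=\diag(1,-1).
\]
The only free parameter is $T>0$, and $a=e^T$.

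\section{The data and a reduced equation}\label{sec:data}

Let $\overline M$ be the compact Riemann surface defined by
\begin{equation}\label{eq:curve}
   G^N=z\left(\frac{az-1}{a-z}\right)^{\varepsilon(N-1)} .
\end{equation}
Since $N-1$ is prime to $N$, the $N$-fold cover $z\colon\overline M\to
\C\cup\{\infty\}$ is totally ramified over $0$, $1/a$, $a$, $\infty$, and
unramified elsewhere. Thus $\overline M$ has genus $N-1$. Let $M$ be the
complement of the two points $z=0,\infty$, and set
\begin{equation}\label{eq:Q}
   Q=-c\,\frac{dz}{z}\,\frac{dG}{G},\qquad\text{so that}\qquad
   \alpha=-c\begin{pmatrix}1&-G\\1/G&-1\end{pmatrix}\frac{dz}{z}.
\end{equation}
At the points $z=a^{\pm1}$, the form $dz$ vanishes to order $N-1$, and $G$ has a
zero or a pole of order $N-1$. At all other points of $M$, both $dz$ and $G$ are
finite and non-zero. Hence $Q$ is holomorphic on $M$, and $\alpha$ is
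holomorphic and nowhere zero. The function $G$ has a simple zero at $z=0$ and a
simple pole at $z=\infty$, so $Q$ has double poles there. Also $\deg G=N$.

Put $z=e^t$, and let a prime denote $d/dt$. We use the branch of $G$ with $G=1$
at $t=0$. Then
\begin{equation}\label{eq:phi}
   \varphi:=\frac{G'}{G}=\frac1N+\varepsilon\kappa P,\qquad
   P=\frac{\sinh T}{\cosh T-\cosh t}.
\end{equation}
We shall study the linear system
\begin{equation}\label{eq:sys}
   x'=\left(\frac\varphi2+2c\right)y,\qquad y'=\frac\varphi2\,x .
\end{equation}
It is defined on the four-punctured sphere $X=\C\setminus\{0,1/a,a\}$, and its
singular points are regular. At $z=0$ and $z=\infty$ we have $\varphi=1/N$, and
the exponents are $\pm\mu/(2N)$. Since $\varphi$ is even in $t$,
\begin{equation}\label{eq:sym}
   \text{if $v(t)$ is a solution of \eqref{eq:sys}, then so is $Jv(-t)$.}
\end{equation}
We identify solutions with their values at the base point $t=0$.

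\begin{proposition}\label{prop:surface}
Suppose that for some $p>0$ the monodromy of \eqref{eq:sys} on $X$ preserves the
Hermitian form $|x|^2+p|y|^2$. Then there is a proper conformal CMC-1 immersion
$f\colon M\to H^3$ with hyperbolic Gauss map $G$ and Hopf differential $Q$, and
it has the following properties.
\begin{enumerate}
\item Both ends are embedded of exponent $\mu$, and they converge to the ideal
      points $0$ and $\infty$.
\item $TA=4\pi(N-1+\mu)$.
\item The image is invariant under a group $D_N\times\Z_2$ of isometries, where
      $D_N$ is dihedral of order $2N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be the fundamental matrix of \eqref{eq:sys} with
$Z(0)=\diag(p^{1/4},p^{-1/4})$. By assumption, continuation along any loop in
$X$ multiplies $Z$ on the right by an element of $SU(2)$. Set
\begin{equation}\label{eq:F}
   F=\diag(G^{1/2},G^{-1/2})\,EZ,\qquad
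   E=\frac1{\sqrt2}\begin{pmatrix}-1&1\\-1&-1\end{pmatrix}.
\end{equation}
By \eqref{eq:sys}, the matrix $\Psi=EZ$ satisfies
\[
   \Psi'=-c\begin{pmatrix}1&-1\\1&-1\end{pmatrix}\Psi-\frac\varphi2\,J\Psi ,
\]
and therefore $dF=\alpha F$. In particular, $F$ extends holomorphically across
the points $z=a^{\pm1}$. Along a loop in $M$, the factor $G^{1/2}$ changes at
most by a sign. So $f=FF^*$ is single-valued on $M$ by Fact~\ref{fact:rep}.

Next we show (3). Along a loop in $X$ around $z=0$, the function $G$ is
multiplied by $e^{2\pi i/N}$. By \eqref{eq:F}, $f$ is then rotated through
$2\pi/N$ about the geodesic joining $0$ and $\infty$. Since $F$ is real for
small real $t$, we have $f(\bar t)=\overline{f(t)}$. Finally, let $S$ be the
matrix which exchanges the two coordinates. We have $Z(-t)=JZ(t)J$ by
\eqref{eq:sym}, and $G(-t)=1/G(t)$ and $EJ=SE$. Hence $f(-t)=Sf(t)S$. These
three symmetries generate $D_N\times\Z_2$, and the last one exchanges the ends.

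So it is enough to prove (1) at $z=0$, where $G$ is a local coordinate on
$\overline M$. The exponents $\pm\mu/(2N)$ do not differ by an integer, and the
local monodromy is unitary with distinct eigenvalues. Thus
\[
   Z=C(z)\,\diag\bigl(z^{-\mu/(2N)},z^{\mu/(2N)}\bigr)\,b,\qquad b\in SU(2),
\]
where $C$ is holomorphic, and the columns of $C(0)$ are non-zero multiples of
${}^t(-\mu,1)$ and ${}^t(\mu,1)$. It follows that
\[
   Fb^{-1}=\diag(G^{1/2},G^{-1/2})\,B(G)\,\diag(G^{-\mu/2},G^{\mu/2}),
\]
where $B$ is holomorphic and the columns of $B(0)$ are non-zero multiples of
${}^t(\mu+1,\mu-1)$ and ${}^t(\mu-1,\mu+1)$. By \eqref{eq:half},
\[
   X_1+iX_2=G\,\frac{B_{11}\overline{B_{21}}+|G|^{2\mu}B_{12}\overline{B_{22}}}
                    {|B_{21}|^2+|G|^{2\mu}|B_{22}|^2},\qquad
   X_3=\frac{|G|^{1+\mu}}{|B_{21}|^2+|G|^{2\mu}|B_{22}|^2}.
\]
The first expression is a $C^1$ function of $G$ whose differential at $G=0$ is
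multiplication by $(\mu+1)/(\mu-1)$. So the end is a graph as in
Definition~\ref{def:end}. This proves (1), and shows that $f$ is proper.

The secondary Gauss map of $Fb^{-1}$ is $G^{\mu}$ times a non-vanishing
holomorphic function. So $d\sigma^2$ has a conical singularity of order $\mu-1$
at each end. By \eqref{eq:sigma}, its other singularities are the zeros of $Q$,
with the same orders. These orders add up to $4(N-1)$, because $Q$ has two
double poles on a surface of genus $N-1$. The Gauss--Bonnet formula gives
\[
   \frac{TA}{2\pi}=(4-2N)+2(\mu-1)+4(N-1)=2(N-1+\mu). \qedhere
\]
\end{proof}

\section{The period problem}\label{sec:period}

The fundamental piece for the symmetries of the data is the half-strip
\[
   \Delta=\{t\,;\,\Re t\ge0,\ 0\le\Im t\le\pi\}.
\]
The only singular point of \eqref{eq:sys} in $\Delta$ is the boundary point
$t=T$, and the coefficients are real on $\partial\Delta$. We describe the period
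problem in terms of the two segments $[0,T]$ and $[0,i\pi]$.

Near $t=T$, the function $\varphi-\varepsilon\kappa/(T-t)$ is holomorphic. So
the exponents there are $\pm\kappa/2$, and they do not differ by an integer.
Hence there are unique solutions $v_\pm={}^t(x_\pm,y_\pm)$ of the form
\begin{equation}\label{eq:frob}
   v_\pm=\left(1-\frac tT\right)^{\mp\varepsilon\kappa/2}u_\pm(t),\qquad
   u_\pm(T)=\begin{pmatrix}\pm1\\1\end{pmatrix},
\end{equation}
with $u_\pm$ holomorphic at $T$. They are real on $[0,T)$. We set
$r_\pm=x_\pm/y_\pm$, and whenever $y_+(0)y_-(0)\neq0$ we define
\[
   p(T)=-r_+(0)\,r_-(0).
\]

On the imaginary axis we put $t=i\tau$ and $y=i\eta$. Then \eqref{eq:sys}
becomes the real system
\begin{equation}\label{eq:neck}
   \frac{d}{d\tau}\begin{pmatrix}x\\ \eta\end{pmatrix}
   =\left\{A+\frac{\varepsilon\kappa}{2}P(i\tau)\,I_0\right\}
     \begin{pmatrix}x\\ \eta\end{pmatrix},
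\end{equation}
where
\[
   A=\frac1{2N}\begin{pmatrix}0&-\mu^2\\1&0\end{pmatrix},\qquad
   I_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $m=(m_{ij})\in SL(2,\R)$ be the matrix which takes the value of a solution
of \eqref{eq:neck} at $\tau=0$ to its value at $\tau=\pi$. We define
\begin{equation}\label{eq:Phi}
   \Phi(T)=p(T)\,m_{11}m_{21}+m_{12}m_{22}.
\end{equation}

The following criterion plays the role of the $SU(2)$-condition on reflections
in \cite[Section 4]{RUY}.

\begin{proposition}\label{prop:period}
If $p=p(T)>0$ and $\Phi(T)=0$, then the monodromy of \eqref{eq:sys} on $X$
preserves the form $|x|^2+p|y|^2$.
\end{proposition}

\begin{proof}
The group $\pi_1(X,1)$ is generated by three loops. The first, $l_1$, runs along
the real axis to $a$, around $a$, and back. The second, $l_2$, is the image of
$l_1$ under $z\mapsto1/z$. The third, $l_3$, is the unit circle. Put
$H=\diag(1,p)$.

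The monodromy $M_1$ of $l_1$ has the eigenvectors ${}^t(r_\pm(0),1)$, with
eigenvalues of absolute value $1$. These vectors are $H$-orthogonal by the
definition of $p$, so $M_1$ preserves $H$. By \eqref{eq:sym}, the monodromy of
$l_2$ is $JM_1J$, which also preserves $H$.

For $l_3$ we use the coordinates $(x,\eta)$, in which the form has the same
matrix $H$. The system \eqref{eq:neck} is invariant under
$(\tau,x,\eta)\mapsto(2\pi-\tau,x,-\eta)$. So the monodromy of $l_3$ is
$Jm^{-1}Jm$. The off-diagonal entry of $mH^{-1}\,{}^tm$ is $\Phi/p=0$. Hence $m$
carries $H$ to a diagonal form, and this form is preserved by $J$. Thus
$m^{-1}Jm$ preserves $H$, and so does $Jm^{-1}Jm$.
\end{proof}

\section{The range of the parameter}\label{sec:range}

In this section we find an interval on which $p>0$, and examine $\Phi$ at both
of its ends.

\begin{lemma}\label{lem:zero}
The functions $u_\pm(sT)$ extend continuously to
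$(s,T)\in[0,1]\times[0,\infty)$. At $T=0$ their second components are positive,
and the ratios of their components are $\pm1$. Moreover,
\[
   \lim_{T\to0}p(T)=1,\qquad
   \lim_{T\to0}\Phi(T)=-\frac12\left(\mu-\frac1\mu\right)\sin\frac{\pi\mu}{N}.
\]
\end{lemma}

\begin{proof}
We rewrite \eqref{eq:sys} in the variable $s=t/T$. The function $(1-s)TP(sT)$ is
real analytic on $[0,1]\times\R$. It equals $1$ at $s=1$, and it equals
$2/(1+s)$ at $T=0$. So we have an analytic family of systems with a regular
singular point at $s=1$ and a fixed residue. The normalized solutions
\eqref{eq:frob} therefore depend continuously on $T\ge0$. At $T=0$ the system is
\[
   \frac{dx}{ds}=\frac{\varepsilon\kappa}{1-s^2}\,y,\qquad
   \frac{dy}{ds}=\frac{\varepsilon\kappa}{1-s^2}\,x,
\]
and these solutions satisfy $x=\pm y$, $y>0$. In particular $p\to1$.

The function $P(i\tau)=\sinh T/(\cosh T-\cos\tau)$ is a Poisson kernel. It has
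integral $\pi$ over $[0,\pi]$, and it concentrates at $\tau=0$ as $T\to0$. Hence
\[
   \theta(\tau):=\frac{\varepsilon\kappa}{2}\int_0^\tau P(i\tau')\,d\tau'
\]
is uniformly bounded, and tends to $\theta_0=\varepsilon\kappa\pi/2$ for each
$\tau\in(0,\pi]$. If we multiply the unknown of \eqref{eq:neck} by
$e^{-\theta I_0}$, the coefficient matrix becomes
$e^{-\theta I_0}Ae^{\theta I_0}$. This converges in $L^1$ to
$e^{-\theta_0I_0}Ae^{\theta_0I_0}$. Therefore $m\to e^{\pi A}e^{\theta_0I_0}$,
where
\[
   e^{\pi A}=\begin{pmatrix}\cos\beta&-\mu\sin\beta\\
                      \mu^{-1}\sin\beta&\cos\beta\end{pmatrix},
   \qquad \beta=\frac{\pi\mu}{2N}.
\]
Since $p\to1$ and $e^{\theta_0I_0}$ is a rotation, $\Phi$ tends to the
off-diagonal entry of $e^{\pi A}\,{}^t(e^{\pi A})$. This entry is
$(\mu^{-1}-\mu)\sin\beta\cos\beta$.
\end{proof}

By Lemma~\ref{lem:zero}, the four numbers $x_\pm(0)$, $y_\pm(0)$ are non-zero
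for small $T$. Let $(0,T_*)$, with $T_*\le\infty$, be the largest interval on
which none of them vanishes. The functions $p$ and $\Phi$ are continuous there.

\begin{lemma}\label{lem:positive}
For $T<T_*$, we have $y_\pm>0$, $r_+<1$ and $r_-<-1$ on $[0,T)$. Moreover
$r_+(0)>0$, and hence $p(T)>0$.
\end{lemma}

\begin{proof}
On $[0,T)$ we have $P>1$. Since $\kappa\ge1/N$, the function $\varphi$ does not
vanish there and has the sign $\varepsilon$. So all zeros of $y_\pm$ on $[0,T)$
are simple. The second components of $u_\pm(sT)$ are positive for $T=0$, for
$s=1$, and for $s=0$ and $T<T_*$. At the first value of $T$ for which one of
them had a zero, this zero would be an interior minimum, and so would not be
simple. Thus $y_\pm>0$. By continuity we also have $r_+(0)>0$.

The functions $r_\pm$ are holomorphic at $t=T$, and they satisfy
\begin{equation}\label{eq:ric}
   r'=\frac\varphi2\,(1-r^2)+2c .
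\end{equation}
Put $\delta=T-t$. Comparing constant terms in \eqref{eq:ric}, we get
\begin{equation}\label{eq:slope}
   r_\pm=\pm1-\frac{2c}{1\mp\varepsilon\kappa}\,\delta+O(\delta^2).
\end{equation}
So $r_+<1$ and $r_-<-1$ near $T$. By \eqref{eq:ric}, a solution can cross the
values $\pm1$ only upwards as $t$ increases. Hence these inequalities hold on
all of $[0,T)$.
\end{proof}

\begin{lemma}\label{lem:exit}
Suppose that $\varepsilon=1$, or that $\varepsilon=-1$ and $\mu>N$. Then
$T_*<\infty$, and the following hold for $T=T_*$.
\begin{enumerate}
\item $\varphi>0$ on the line $\Im t=\pi$.
\item $y_+(0)\ne0$ and $x_-(0)\ne0$, and at least one of $x_+(0)$ and $y_-(0)$
      is zero.
\item If $\varepsilon=1$, then $y_-(0)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the line $\Im t=\pi$ we have $0<P\le\tanh(T/2)$. So (1) holds if
$\varepsilon=1$, and it holds for $\varepsilon=-1$ provided that
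\begin{equation}\label{eq:top}
   (N-1)\tanh(T_*/2)<1 .
\end{equation}
For $T<T_*$ we have $|x_+(0)|\le y_+(0)$ and $y_-(0)\le|x_-(0)|$, by
Lemma~\ref{lem:positive}. Since the vectors $v_\pm(0)$ never vanish, (2) follows
as soon as $T_*$ is finite. We treat the remaining assertions in three cases.

\emph{Case I: $\varepsilon=1$.} Here $\varphi>0$ on $[0,T)$. For $T<T_*$, the
function $r_+$ starts at a positive value and stays below $1$. By
\eqref{eq:ric} we then have $r_+'\ge2c$ on $[0,T)$. Hence $T_*\le1/(2c)$. As a
function of $\delta$, the pair $(-x_-,y_-)$ solves a linear system with
non-negative coefficients, and it is positive for small $\delta$. So it is
positive at $t=0$ for every $T$. This proves (3).

\emph{Case II: $\varepsilon=-1$ and $N=2$.} As $T\to\infty$, the function
$\varphi=(1-P)/2$ tends to $0$ uniformly on $[0,1/c]$. If $T_*$ were infinite,
then for large $T$ we would have $r_+'\ge c$ on $[0,1/c]$ by \eqref{eq:ric}.
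This would give $r_+(1/c)>1$, contradicting Lemma~\ref{lem:positive}. So
$T_*<\infty$, and \eqref{eq:top} is automatic.

\emph{Case III: $\varepsilon=-1$ and $N\ge3$.} On $[0,T)$ we have
\[
   P=\frac12\coth\frac\delta2+\frac12\coth\frac{T+t}2>\frac1\delta+\frac12 ,
\]
and hence $-\varphi>\kappa/\delta+(N-3)/(2N)\ge\kappa/\delta$. Let $T<T_*$.
Then $w=-1-r_-$ is finite and positive for $0<\delta\le T$. By \eqref{eq:ric}
and \eqref{eq:slope},
\[
   \frac{dw}{d\delta}\ge2c+\frac\kappa\delta\left(w+\frac{w^2}2\right),\qquad
   w=2Nc\,\delta+O(\delta^2).
\]
We compare $w$ with
\[
   w_0=\frac{2Nc\,\delta}{1-\lambda\delta},\qquad
   \lambda=\frac{\kappa Nc}{2-\kappa}=\frac{N-1}{N+1}\,Nc .
\]
Using $1-\kappa=1/N$, we compute
\[
   2c+\frac\kappa\delta\left(w_0+\frac{w_0^2}2\right)
   =\bigl(1+(1-\kappa)\lambda^2\delta^2\bigr)\frac{dw_0}{d\delta}
   \ge\frac{dw_0}{d\delta}.
\]
So, as long as $w_0$ is finite,
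\[
   \frac{d}{d\delta}\left\{(w-w_0)\,\delta^{-\kappa}
   \exp\left(-\kappa\int_0^\delta\frac{w+w_0}{2\delta'}\,d\delta'\right)\right\}
   \ge0 .
\]
The expression in braces tends to $0$ as $\delta\to0$, and therefore $w\ge w_0$.
Since $w$ is finite, $T<1/\lambda$. Now $\mu>N$ gives $Nc>(N^2-1)/4$, so that
\[
   T_*\le\frac1\lambda<\frac{4}{(N-1)^2}\le\frac2{N-1}.
\]
This implies \eqref{eq:top}.
\end{proof}

The next lemma replaces the non-degeneracy assumption of \cite{RUY}.

\begin{lemma}\label{lem:sign}
Suppose that $\varphi>0$ on the line $\Im t=\pi$. Let $v={}^t(x,y)$ be one of
the solutions $v_\pm$, and let $-\nu\kappa/2$, with $\nu=\pm1$, be its exponent
at $t=T$.
\begin{enumerate}
\item If $x(0)=0$, then
      $\sgn(m_{12}m_{22})=\sgn\sin\bigl(\pi(\mu-\nu)/N\bigr)$.
\item If $y(0)=0$, then
      $\sgn(m_{11}m_{21})=-\sgn\sin\bigl(\pi(\mu-\nu)/N\bigr)$.
\end{enumerate}
\end{lemma}

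\begin{proof}
We continue $v$ analytically to $\Delta\setminus\{T\}$. The exponents at
$z=\infty$ are $\pm\mu/(2N)$, so the limit
\[
   L=\lim_{\Re t\to\infty}e^{-\mu t/(2N)}\,y(t)
\]
exists uniformly in $\Im t$. We compute it along the two infinite sides of
$\Delta$.

When $t$ passes $T$ through the upper half-plane, the argument of $1-t/T$
decreases by $\pi$. So $e^{-i\pi\nu\kappa/2}v$ is real on the real axis near
$T$, for $t>T$. Since the system is real, it remains real on $(T,\infty)$. Thus
\begin{equation}\label{eq:bottom}
   L\in e^{i\pi\nu\kappa/2}\,\R .
\end{equation}

On the side $t=\xi+i\pi$, $\xi\ge0$, both coefficients of \eqref{eq:sys} are
positive. Let $(x_1,y_1)$ and $(x_2,y_2)$ be the solutions on this side with the
values $(1,0)$ and $(0,1)$ at $\xi=0$. For $\xi>0$ they are positive and
increasing, so neither is a multiple of the solution which decays at infinity.
Hence $e^{-\mu\xi/(2N)}y_j$ tends to a number $C_j>0$, and
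\begin{equation}\label{eq:topside}
   W:=C_1\,x(i\pi)+C_2\,y(i\pi)=e^{i\pi\mu/(2N)}L .
\end{equation}
By \eqref{eq:bottom} and \eqref{eq:topside}, if $W\ne0$ then
\begin{equation}\label{eq:W}
   \sgn\Im W^2=\sgn\sin\left(\frac{\pi\mu}N+\pi\nu\kappa\right)
              =-\sgn\sin\frac{\pi(\mu-\nu)}N .
\end{equation}

Suppose that $x(0)=0$. After multiplying $v$ by a real constant, we may assume
$y(0)=1$, that is, $\eta(0)=-i$. Then $x(i\pi)=-im_{12}$ and $y(i\pi)=m_{22}$.
So
\[
   W=C_2m_{22}-iC_1m_{12}\ne0,\qquad \Im W^2=-2C_1C_2\,m_{12}m_{22}.
\]
If instead $y(0)=0$, we may assume $x(0)=1$. Then $x(i\pi)=m_{11}$ and
$y(i\pi)=im_{21}$. So
\[
   W=C_1m_{11}+iC_2m_{21}\ne0,\qquad \Im W^2=2C_1C_2\,m_{11}m_{21}.
\]
In both cases the assertion follows from \eqref{eq:W}.
\end{proof}

\section{CMC-1 surfaces with two embedded ends}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\gamma\ge1$ be an integer, and let $\mu>1$ be a real number which is not
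congruent to $0$ or $1$ modulo $\gamma+1$. Then there is a complete, properly
immersed, connected CMC-1 surface in $H^3$ of genus $\gamma$ with exactly two
ends. It has the following properties.
\begin{enumerate}
\item Both ends are embedded of exponent $\mu$, and they converge to distinct
      ideal points.
\item Its total absolute curvature is $4\pi(\gamma+\mu)$, and its hyperbolic
      Gauss map has degree $\gamma+1$.
\item It is invariant under a group $D_{\gamma+1}\times\Z_2$ of isometries.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=\gamma+1$, and let $k\ge0$ be the integer with $kN<\mu<(k+1)N$. We choose
\[
   \varepsilon=\begin{cases}
      \hphantom{-}1&\text{if }kN+1<\mu<(k+1)N,\\
      -1&\text{if }kN<\mu<kN+1 .
   \end{cases}
\]
In the second case $k\ge1$, since $\mu>1$, and so $\mu>N$. Thus
Lemma~\ref{lem:exit} applies in both cases. By Lemma~\ref{lem:positive} and
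Propositions~\ref{prop:surface} and~\ref{prop:period}, it is enough to find a
zero of $\Phi$ in $(0,T_*)$.

By Lemma~\ref{lem:zero}, the sign of $\Phi$ is $(-1)^{k+1}$ for small $T$. We
claim that it is $(-1)^k$ for $T$ close to $T_*$. By Lemma~\ref{lem:exit}(1), we
may use Lemma~\ref{lem:sign} at $T=T_*$, with $\nu=\pm\varepsilon$ for $v_\pm$.

Suppose that $x_+(0)=0$ at $T_*$. For either value of $\varepsilon$ we have
$kN<\mu-\varepsilon<(k+1)N$. So Lemma~\ref{lem:sign}(1) gives
\begin{equation}\label{eq:s1}
   \sgn(m_{12}m_{22})=(-1)^k .
\end{equation}
Suppose that $y_-(0)=0$ at $T_*$. Then $\varepsilon=-1$ by
Lemma~\ref{lem:exit}(3). Hence $\nu=1$ for $v_-$, and $(k-1)N<\mu-1<kN$. So
Lemma~\ref{lem:sign}(2) gives
\begin{equation}\label{eq:s2}
   \sgn(m_{11}m_{21})=(-1)^k .
\end{equation}

By Lemma~\ref{lem:exit}(2) there are three possibilities. If only $x_+(0)$
vanishes at $T_*$, then $p\to0$ as $T\to T_*$, and the claim follows from
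\eqref{eq:Phi} and \eqref{eq:s1}. If only $y_-(0)$ vanishes, then $p\to\infty$,
and it follows from \eqref{eq:s2}. If both vanish, then both terms of
\eqref{eq:Phi} have the sign $(-1)^k$ for $T$ slightly less than $T_*$. This
proves the claim, and the intermediate value theorem gives a zero of $\Phi$.
\end{proof}

Surfaces with different values of $\mu$ have different total curvatures, and so
they are not congruent. Also, a complete CMC-1 surface of finite total curvature
with genus $\gamma$ and $n$ ends satisfies the Osserman-type inequality
$\deg G\ge\gamma+n-1$ of Umehara and Yamada \cite{UY2}. Thus we have the
following.

\begin{corollary}
For every $\gamma\ge1$ there are uncountably many non-congruent complete CMC-1
surfaces in $H^3$ of genus $\gamma$ and finite total curvature with two embedded
ends. In particular, the inequality $\deg G\ge\gamma+n-1$ is sharp for $n=2$ in
every genus.
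\end{corollary}

For minimal surfaces in $\R^3$ with two ends, equality in the corresponding
inequality holds only for the catenoid \cite{Schoen}.

\begin{remark}
The two ends converge to distinct ideal points, so the surfaces in
Theorem~\ref{thm:main} are embedded outside a compact set. They cannot be
globally embedded, by \cite{LR} and \cite{CHR}. The catenoid cousins with
$\mu>1$ behave in the same way.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} settles which genera occur, but it does not determine all
possible exponents. It says nothing about the integers $\mu\equiv0,1$ modulo
$\gamma+1$, or about $\mu<1$. We do not know whether a complete CMC-1 surface
with two embedded ends of exponent $\mu<1$ must be a catenoid cousin. If it
must, then Theorem~\ref{thm:main} shows that the bound $\mu<1$ cannot be
improved in any genus.
\end{remark}

\end{document}
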